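\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\len{\mathrm{length}}
\newcommand{\minimize}{\mathop{\mathrm{minimize}}}

\title{The Steiner Tree Problem and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the shortest network connecting $n$ given points is unique. We prove
that in $\R^d$, and in every complete Riemannian manifold of dimension $d$, it is
unique wherever the minimal length is differentiable as a function of the points.
The configurations with more than one shortest network form a set of Hausdorff
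dimension at most $nd-1$. Thus the Steiner minimal tree of points drawn from an
absolutely continuous distribution is unique almost surely. To our knowledge, this
was previously known only in the Euclidean plane. We obtain the same dimension
bound for weighted networks when $d \geq 3$, including branched transport networks
with arbitrary masses, and we treat planar branched transport for generic masses
and exponent other than $1/2$. The main tools are an exchange lemma for block
matrices and a notion of general position for geodesic networks.
\end{abstract}

\section{Introduction}

This paper concerns the {\it Steiner problem}
\begin{equation}
\label{eq:steiner}
\minimize_{N} \; \len(N) \quad \text{subject to} \quad
\text{$N$ is connected}, \;\; x_1,\ldots,x_n \in N,
\end{equation}
where the {\it terminals} $x_1,\ldots,x_n$ are distinct points in a complete,
connected, smooth Riemannian manifold $M$ of dimension $d \geq 2$, and $N$ ranges
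over finite unions of geodesic segments. The classical case is $M=\R^d$
\citep{gilbert1968}. A solution always exists and is called a {\it Steiner minimal
tree}. Allowing arbitrary compact connected sets $N$ leads to the same solutions
\citep{paolini2013}.

The solution need not be unique: the corners of a square admit two. One expects
such ties to disappear when the terminals are perturbed. For $n=2$ this is the fact
that the cut locus has measure zero. For larger $n$, the difficulty is that two
different trees could have the same length on a whole open set of configurations.
For trees that are only locally minimal, this does happen on some surfaces
\citep{basok2024}. Generic uniqueness in \eqref{eq:steiner} has been proved in the
Euclidean plane, by planar arguments. As far as we know, it has remained open in
$\R^d$ for every $d \geq 3$, and on general manifolds. We settle it in all of these
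cases.

Our plan is borrowed from the analysis of the generalized lasso by
\citet{ali2019}. They first show that, outside a null set of data, all solutions
share the same first-order information. They then give a deterministic general
position condition under which this information pins down the solution. Lastly,
they verify the condition almost surely, by varying one predictor with the others
held fixed. Problem \eqref{eq:steiner} is not convex, so each step needs a new
argument. The shared information will be the force that the network exerts on each
terminal. For Steiner trees, we show that the second step succeeds with no
condition at all. For weighted networks, we carry out all three steps.

\subsection{Uniqueness in special cases}

The next corollary collects consequences of Theorems \ref{thm:steiner},
\ref{thm:weighted} and \ref{thm:plane}. Branched transport, which has masses $m_i$
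and an exponent $\alpha \in (0,1)$ as parameters, is defined in Section
\ref{sec:branched}.

\begin{corollary}
Fix $n$, and let $x=(x_1,\ldots,x_n)$ have an absolutely continuous distribution on
$M^n$. Each of the following is unique almost surely:
\begin{enumerate}[(i)]
\item the Steiner minimal tree in $\R^d$, for any $d$;
\item the Steiner minimal tree in any complete Riemannian manifold, such as a
sphere, a hyperbolic space, or a flat torus;
\item the optimal branched transport network in any such manifold with $d \geq 3$,
for any masses and any $\alpha$;
\item the optimal branched transport network in $\R^2$, for $\alpha \neq 1/2$ and
masses outside a null set.
\end{enumerate}
In each case the exceptional $x$ form a set of Hausdorff dimension at most $nd-1$.
\end{corollary}

\subsection{Related work}

\citet{ivanov2006} proved that the planar Steiner minimal tree is unique on an open
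dense set of configurations. \citet{oblakov2009} proved that two distinct locally
minimal trees in the plane cannot leave the terminals in the same directions. The
idea of comparing trees through their directions at the terminals comes from this
line of work. The closest result to ours is that of \citet{basok2024}, who bounded
the dimension of the exceptional set in the plane by $2n-1$. On a real-analytic
manifold, they showed that ties between locally minimal trees occur either on a set
of positive codimension or on a set with nonempty interior. This leaves open which
alternative holds in $\R^d$; Remark \ref{rem:local} decides it.

For branched transport, \citet{caldini2023} proved uniqueness for Baire generic
data, in a space of measures where the number of terminals is not fixed. We fix the
number of terminals and their masses. Differentiating the optimal value to match
the boundary data of two minimizers is an older idea, used for minimal surfaces by
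\citet{morgan1978}. A network can branch anywhere along an edge, so the unique
continuation that completes that argument is not available here. The general
position argument of \citet{ali2019} extends one of \citet{tibshirani2013}.

\subsection{Notation and outline}

We write $\rho$ for the distance on $M$. A proper subsegment of a minimizing
geodesic is the only minimizing geodesic between its endpoints, and these endpoints
are not conjugate along it. We use this standard fact several times.

A subset of a $k$-dimensional manifold is {\it thin} if it is covered by countably
many Lipschitz images of subsets of $\R^{k-1}$. Thin sets have measure zero and
Hausdorff dimension at most $k-1$. Thinness is preserved by countable unions, by
preimages under submersions, and by images under smooth maps between manifolds of
equal dimension. The zeros of finite order of a smooth function form a thin set,
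since each is a regular zero of the function or of one of its partial derivatives.

Section \ref{sec:prelim} introduces the terminal forces and shows that they are
generically the same for all solutions. Section \ref{sec:steiner} treats Steiner
trees, and ends with Theorem \ref{thm:steiner}. Section \ref{sec:weighted} treats
weighted networks, and Section \ref{sec:discussion} lists what remains open. The
more technical proofs are in the appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic facts and stationarity conditions}

We work with a formulation that covers all of our problems. A {\it type} is a
finite forest $F$ with positive edge weights $w_e$. Its vertices are the terminals
$1,\ldots,n$ and some {\it branch vertices}, each of degree at least 3. Given a
finite family $\cF$ of types, define
\begin{equation}
\label{eq:value}
V(x) = \min_{F \in \cF} \; \min_{y} \; \sum_{e=uv \in F} w_e \, \rho(y_u,y_v),
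\end{equation}
where $y$ assigns a point of $M$ to each vertex, with $y_i=x_i$ for each terminal
$i$. The minimum is attained, since closed bounded sets in $M$ are compact.

A {\it network} of type $F$ consists of a point for each vertex and a geodesic
segment for each edge. Its cost is $\sum_e w_e\ell_e$, where $\ell_e$ is the length
of $e$. It is {\it embedded} if it is a homeomorphic copy of $F$. A {\it solution}
of \eqref{eq:value} is an embedded network on $x$, with type in $\cF$, whose cost
is $V(x)$. We identify networks that have the same weighted edges.

A minimizer in \eqref{eq:steiner} has no cycles, its leaves are terminals, and the
paths between its terminals and branch points are minimizing geodesics. Hence the
Steiner minimal trees are the solutions of \eqref{eq:value} when $\cF$ consists of
all trees with unit weights.

The {\it force} $f_{e,v}$ of an edge $e$ at its endpoint $v$ is the tangent vector
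of norm $w_e$ that points from $v$ into $e$. The {\it terminal forces} of a network
$N$ are $p_i(N)=\sum_{e \ni i} f_{e,i}$, for $i=1,\ldots,n$.

\begin{lemma}
\label{lem:basic}
For any solution $N$ of \eqref{eq:value} at $x$, the following holds.
\begin{enumerate}[(i)]
\item Every edge is a minimizing geodesic.
\item At every branch vertex $v$,
\begin{equation}
\label{eq:balance}
\sum_{e \ni v} f_{e,v} = 0.
\end{equation}
\item There is a smooth function $U \geq V$ on a neighborhood of $x$, with
$U(x)=V(x)$ and $\nabla_{x_i} U(x)=-p_i(N)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from \eqref{eq:value}. On each edge $e=uv$, fix interior
points $z_{e,u}$ close to $u$ and $z_{e,v}$ close to $v$. The function
$$
y' \mapsto \sum_{e=uv} w_e \big( \rho(y'_u,z_{e,u}) + \rho(z_{e,u},z_{e,v}) +
\rho(z_{e,v},y'_v) \big)
$$
is smooth near the vertex positions $y$ of $N$. It is at least
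$V(y'_1,\ldots,y'_n)$, with equality at $y$. Its gradient at $y$ with respect to
$y'_v$ is $-\sum_{e \ni v} f_{e,v}$. Varying a branch vertex gives (ii), and
varying the terminals gives (iii).
\end{proof}

\subsection{Invariance of the terminal forces}

In the generalized lasso, all solutions have the same fitted values by strict
convexity of the loss. The following lemma is our substitute. It is a version of a
known fact about the singular sets of convex functions
\citep{zajicek1979,alberti1992}, and a short proof is in the appendix.

\begin{lemma}
\label{lem:invar}
Fix $M$ and $\cF$. Let $\cN \subseteq M^n$ be the set of $x$ at which two solutions
of \eqref{eq:value} have different terminal forces. Then $\cN$ is thin, and $V$ is
not differentiable at any point of $\cN$.
\end{lemma}

\section{Uniqueness of Steiner minimal trees}
\label{sec:steiner}

\subsection{An exchange lemma for blocks}

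Given two Steiner minimal trees, we will build a third from pieces of both. For
spanning trees one can exchange single edges. Here a piece may join many terminals
and must be exchanged whole, which is impossible in general. The next lemma shows
that it is possible when there are enough pieces. It is in the spirit of the
multiple exchange property of \citet{greene1973}, and its proof uses M\"obius
inversion \citep{rota1964}.

\begin{lemma}
\label{lem:exchange}
Let $B$ be an invertible $r \times r$ matrix. Let its rows be partitioned into $c$
nonempty blocks and its columns into $c'$ nonempty blocks, where $c+c' \geq r+2$.
Then the $c+c'$ blocks can be partitioned into two or more classes, such that the
rows and columns of each class form a square invertible submatrix of $B$.
\end{lemma}

\begin{proof}
For a partition $\pi$ of the set of blocks, let $B_\pi$ be obtained from $B$ by
setting to zero each entry whose row and column belong to different classes. For a
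permutation $\sigma$ of $\{1,\ldots,r\}$, form a graph on the blocks by joining the
block of row $i$ to the block of column $\sigma(i)$, for each $i$. Let
$\pi(\sigma)$ be its partition into connected components. Then
$$
\det B_\pi = \sum_{\sigma \,:\, \pi(\sigma) \leq \pi} \mathrm{sign}(\sigma)
\prod_{i=1}^r B_{i,\sigma(i)},
$$
where $\leq$ denotes refinement. Let $\hat{1}$ be the partition with one class, and
let $\mu$ be the M\"obius function of the partition lattice. Thus
$\mu(\hat{1},\hat{1})=1$, and $\sum_{\pi \geq \tau} \mu(\pi,\hat{1})=0$ for every
$\tau \neq \hat{1}$. Each of our graphs has $r$ edges and at least $r+2$ vertices,
so $\pi(\sigma) \neq \hat{1}$ for all $\sigma$. Exchanging the order of summation
gives
$$
\sum_\pi \mu(\pi,\hat{1}) \det B_\pi = 0.
$$
The term with $\pi=\hat{1}$ is $\det B \neq 0$, so $\det B_\pi \neq 0$ for some
$\pi \neq \hat{1}$. After reordering rows and columns, $B_\pi$ is block diagonal
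with one diagonal block per class. These blocks must be square and invertible.
\end{proof}

\subsection{A condition on the terminal forces}

Equal terminal forces turn out to guarantee enough pieces for Lemma
\ref{lem:exchange}.

\begin{lemma}
\label{lem:forces}
Fix any $M$ and $x$. If all Steiner minimal trees on $x$ have the same terminal
forces, then there is only one.
\end{lemma}

\begin{proof}
Suppose $N$ and $N''$ are distinct Steiner minimal trees. Two geodesic segments
meet in finitely many points and segments, so $N \cup N''$ is a finite embedded
graph with geodesic edges. We take its vertices to include those of both trees. In
this graph, distinct edges leave a vertex in distinct directions. The graph
contains finitely many Steiner minimal trees, each of them a subgraph. Among those
different from $N$, choose $N'$ so that $N' \setminus N$ has the least length.

Call the components of $N \cap N'$ {\it cores}, and let $k$ be their number. Every
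terminal lies in a core. Call the components of $N \setminus N'$ the {\it pieces}
of $N$, and those of $N' \setminus N$ the pieces of $N'$. Let $c$ and $c'$ be their
numbers. Both are positive, since the trees are distinct and have equal length.

As $N$ is a tree, each of its pieces is attached to a given core at most once, and
the incidence graph between the cores and the pieces of $N$ is a tree. Each piece
is attached to at least two cores, because the leaves of $N$ are terminals. Let
$a(z) \geq 1$ be the number of pieces of $N$ attached to the core $z$, and define
$a'(z)$ in the same way for $N'$. Counting the edges of the incidence trees gives
\begin{equation}
\label{eq:count}
c = 1+\sum_z \big(a(z)-1\big), \qquad c' = 1+\sum_z \big(a'(z)-1\big).
\end{equation}

We claim that $a(z)+a'(z) \geq 3$ for every core. Otherwise, exactly one edge of
$N$ and one edge of $N'$ leave $z$. Let $q \in z$ be the vertex from which the
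first one leaves. The unit directions of the edges of $N$ at $q$ sum to $p_i(N)$ if
$q=x_i$. They sum to zero if $q$ is not a terminal, by \eqref{eq:balance} or
because $q$ is interior to a geodesic edge of $N$. The same holds for $N'$, so the
two sums are equal. Canceling the common edges shows that the edge of $N'$ also
leaves from $q$, in the same direction as the edge of $N$. This is impossible,
which proves the claim. By \eqref{eq:count}, it follows that
\begin{equation}
\label{eq:many}
c+c' \geq k+2.
\end{equation}

Let $L \subseteq \R^k$ be the space of vectors that are indexed by the cores and
sum to zero, and write $\delta_z$ for the coordinate vectors. To a piece attached
to the cores $z_0,\ldots,z_s$, assign the block of vectors
$\delta_{z_1}-\delta_{z_0},\ldots,\delta_{z_s}-\delta_{z_0}$. The blocks of $N$
together form a basis of $L$, because the incidence graph is a tree. So do the
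blocks of $N'$. Let $B$ be the $(k-1) \times (k-1)$ matrix whose columns express
the second basis in terms of the first.

By \eqref{eq:many}, Lemma \ref{lem:exchange} applies to $B$. It gives classes
$j=1,\ldots,t$, with $t \geq 2$. Let $I_j$ be the union of the pieces of $N$ in
class $j$, and $I_j'$ the union of the pieces of $N'$ in class $j$. Both are
nonempty. Set
$$
N_j = (N \setminus I_j) \cup I_j'.
$$
The submatrix of class $j$ is invertible, so replacing the blocks of $I_j$ by those
of $I_j'$ again gives a basis of $L$. Hence the pieces in $N_j$ connect all the
cores, and $N_j$ is feasible in \eqref{eq:steiner}. This gives
$\len(I_j') \geq \len(I_j)$ for every $j$. On the other hand,
$$
\sum_{j=1}^t \big(\len(I_j')-\len(I_j)\big) = \len(N')-\len(N) = 0.
$$
So equality holds for every $j$, and $N_1$ is a Steiner minimal tree. It lies in
$N \cup N''$, and $N_1 \setminus N = I_1'$ is nonempty and strictly shorter than
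$N' \setminus N$. This contradicts the choice of $N'$.
\end{proof}

\subsection{Absolutely continuous terminals}

Lemmas \ref{lem:invar} and \ref{lem:forces} together give our main result.

\begin{theorem}
\label{thm:steiner}
Fix any complete Riemannian manifold $M$ of dimension $d$, and any $n$. The Steiner
problem \eqref{eq:steiner} has a unique solution at every configuration $x$ where
the minimal length $V$ is differentiable. The configurations with more than one
solution form a thin set, and in particular have Hausdorff dimension at most
$nd-1$. If $x$ has an absolutely continuous distribution, then the solution is
unique almost surely.
\end{theorem}

\begin{remark}
In $\R^d$, the set of configurations with more than one solution is semialgebraic
over the rationals, by the Tarski--Seidenberg theorem. It has empty interior by
Theorem \ref{thm:steiner}, so it lies in the zero set of a nonzero polynomial with
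integer coefficients. Hence the Steiner minimal tree is unique whenever the $nd$
coordinates of the terminals are algebraically independent.
\end{remark}

\begin{remark}
The bound $nd-1$ cannot be lowered in general. The corners of a square in $\R^d$
have exactly two Steiner minimal trees. Near this configuration we have
$V=\min(L_1,L_2)$, where $L_1,L_2$ are the optimal costs for their two types, and
both are attained by embedded trees. The continuous function $L_1-L_2$ takes both
signs on nearby rectangles. Its zero set therefore separates a ball in $\R^{4d}$,
and has dimension at least $4d-1$.
\end{remark}

\section{Weighted networks}
\label{sec:weighted}

\subsection{Branched transport}
\label{sec:branched}

Fix nonzero masses $m_1,\ldots,m_n$ that sum to zero, and $\alpha \in (0,1)$. The
{\it branched transport} problem \citep{gilbert1967,xia2003,bernot2009} is
\begin{equation}
\label{eq:gilbert}
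\minimize \; \sum_e |\varphi_e|^\alpha \, \ell_e,
\end{equation}
over finite embedded graphs with geodesic edges that carry a flow $\varphi$, with
net outflow $m_i$ at $x_i$ and zero elsewhere. Edges with no flow are discarded.

Write $m(S)$ for the total mass of the terminals in $S$. Merging overlapping edges
does not increase the cost, by subadditivity. A cycle can be removed at a strictly
lower cost by pushing flow around it, by strict concavity. On a forest, the flow
through an edge is $\pm m(S)$, where $S$ is one side of the edge. Thus
\eqref{eq:gilbert} has a minimizer, and it is an instance of \eqref{eq:value}. The
family $\cF$ consists of the forests whose components have total mass zero and
whose weights $w_e=|m(S)|^\alpha$ are all positive.

The proof of Lemma \ref{lem:forces} does not apply here, because an exchange alters
the flow on the edges that are kept. We instead compare two solutions by working
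inward from the leaves. This succeeds for any finite family $\cF$.

\subsection{A general position condition}

Let $e$ be an edge oriented from its tail $c$ to its head $y$. Let $S(e)$ be the
component of $c$ once $e$ is deleted. Let $\gamma_e$ be the unit speed geodesic
with $\gamma_e(0)=c$ that starts along $e$. For $r>0$, we say that $\gamma_e(r)$ is
{\it in reach of} $e$ if $\gamma_e$ is minimizing on $[0,\max(r,\ell_e)]$. If also
$r>\ell_e$, we say that it is {\it beyond} $e$. In $\R^d$, these are the points of
the ray along $e$, and the points of that ray past $y$. Finally, let $W$ be the
finite set of numbers $|w-w'|$, where each of $w,w'$ is zero or a weight occurring
in $\cF$.

\begin{definition}
\label{def:gp}
A network is in {\it general position} if the following holds.
\begin{enumerate}[(i)]
\item Let $R$ be a set of at least two edges at a vertex $v$, which omits at least
two edges at $v$ if $v$ is a branch vertex. Then
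$\|\sum_{e \in R} f_{e,v}\| \notin W$.
\item For each oriented edge $e$, no terminal outside $S(e)$ is beyond $e$.
\item Let $e_1,e_2$ be oriented edges with no common endpoint, and with
$S(e_1),S(e_2)$ disjoint. Then $\gamma_{e_1}$ and $\gamma_{e_2}$ do not meet
nontangentially at a point that is beyond $e_1$ and in reach of $e_2$.
\end{enumerate}
\end{definition}

In a network that satisfies \eqref{eq:balance} and has distinct directions at each
vertex, (i) implies that no two edges at a vertex are collinear. Indeed, two
opposite forces have a sum whose norm is in $W$. At a branch vertex of degree 3,
where (i) is vacuous, they would force the third edge to share a direction with one
of them.

\begin{lemma}
\label{lem:gp}
Fix any $M$, $\cF$ and $x$. Two solutions of \eqref{eq:value} that are in general
position and have the same terminal forces are equal.
\end{lemma}

\begin{proof}
Call the solutions $N$ and $N'$. Root each component of $N$ at a terminal, and let
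$T_v$ be the subtree formed by a vertex $v$ and its descendants. We prove the
following by induction from the leaves: $T_v$ is a weighted subtree of $N'$, and at
each of its vertices $N$ and $N'$ have the same set of forces. At the roots, this
says that each component of $N$ is a component of $N'$. Every component of $N'$
contains a terminal, so $N=N'$ follows.

Let $c_1,\ldots,c_k$ be the children of $v$, and $e_j$ the edge of $N$ from $c_j$
to $v$. Note that $k \geq 2$ if $v$ is a branch vertex. By induction, $N'$ has an
edge $e_j'$ that leaves $c_j$ with the same force as $e_j$, and $S(e_j')=T_{c_j}$.
Let $y_j$ be its head. Both $e_j$ and $e_j'$ are minimizing, so $v$ is in reach of
$e_j'$.

Suppose that one of these edges, say $e_1'$, is shorter than its counterpart. Then
$y_1$ is interior to $e_1$, and $v$ is beyond $e_1'$. If $v$ is a terminal, this
violates (ii) for $N'$. If $v$ is a branch vertex, then $\gamma_{e_1'}$ and
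$\gamma_{e_2'}$ meet nontangentially at $v$, since $e_1,e_2$ are not collinear. The
subtrees $T_{c_1},T_{c_2}$ are disjoint. To obtain a violation of (iii), it remains
to exclude a common endpoint. We have $y_1 \neq c_2$, since $y_1$ is not a vertex
of $N$. Then $y_2 \neq c_1$, since $e_1'$ is the only edge of $N'$ that leaves
$T_{c_1}$. If $y_1=y_2$, then both geodesics join $y_1$ to $v$ by a minimizing
segment. The first of these segments is a proper subsegment of $e_1$, so the two
coincide, contrary to nontangency.

Hence each $e_j'$ contains $e_j$. If $v$ is a terminal, then it is a vertex of
$N'$. If not, then $e_1',e_2'$ reach $v$ along different tangent lines, so $v$ is
again a vertex of the embedded network $N'$. In both cases $e_j'=e_j$ for all $j$.

Let $R$ be the set of remaining edges of $N'$ at $v$. The total force at $v$ is the
same in both networks. So the forces in $R$ sum to the force of the edge from $v$
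to its parent in $N$, or to zero if $v$ is a root. The norm of this sum is in $W$,
and (i) gives $|R| \leq 1$. Therefore $R$ is a single edge with the required force,
or is empty if $v$ is a root. This completes the induction.
\end{proof}

\subsection{Absolutely continuous terminals}

To show that general position is typical, we vary one part of a network while the
rest is held fixed. It is convenient to vary the network itself, and let the
terminals follow. For a type $F$, let $\cS_F$ be the set of networks of type $F$
that satisfy \eqref{eq:balance}, have edges of positive length, and have distinct
directions at each vertex. Their terminal positions are arbitrary, and they need
not be embedded. Every solution of type $F$ lies in $\cS_F$. The {\it star} of a
vertex is its position together with the directions of its edges. The next two
lemmas are proved in the appendix.

\begin{lemma}
\label{lem:manifold}
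The set $\cS_F$ is a smooth manifold of dimension $nd$, and the map $\cS_F \to M^n$
that records the terminals is smooth. If at most one subtree is chosen in each
component of $F$, then the map that records the stars and edge lengths of these
subtrees is a submersion onto the manifold of compatible such data.
\end{lemma}

In particular, any small smooth variation of the chosen subtrees extends to a
variation of the whole network.

\begin{lemma}
\label{lem:generic}
If $d \geq 3$, then the networks that are not in general position form a thin
subset of $\cS_F$. If $d=2$ and all branch vertices of $F$ have degree 3, then the
networks that violate (i) or (ii) of Definition \ref{def:gp} form a thin subset.
\end{lemma}

The images of these thin sets in $M^n$ are thin, by Lemma \ref{lem:manifold}.
Adding the set $\cN$ of Lemma \ref{lem:invar} and applying Lemma \ref{lem:gp}, we
arrive at the following.

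\begin{theorem}
\label{thm:weighted}
Fix any complete Riemannian manifold $M$ of dimension $d \geq 3$, and any finite
family $\cF$ of types. For all $x$ outside a thin subset of $M^n$, problem
\eqref{eq:value} has at most one solution. In particular, for any masses and any
$\alpha \in (0,1)$, the branched transport problem \eqref{eq:gilbert} has a unique
solution outside a thin set of configurations.
\end{theorem}

\begin{remark}
\label{rem:local}
In $\R^d$ the inner objective in \eqref{eq:value} is convex. So an embedded network
that satisfies \eqref{eq:balance} is optimal for its own type. Now apply Theorem
\ref{thm:weighted} to each family of one or two trees with unit weights. We find
that for $d \geq 3$, outside a thin set of configurations, all locally minimal
trees have different lengths. This is the analog of the planar result of
\citet{basok2024}.
\end{remark}

\subsection{Branched transport in the plane}

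Two lines in the plane usually meet, so (iii) of Definition \ref{def:gp} is no
longer typical. But for generic masses they meet at the wrong angle for a branch
vertex. We use the theorem of \citet{cherkashin2023} that, for $M=\R^2$ and
$\alpha \in (0,1)$, every branch vertex of a solution of \eqref{eq:gilbert} has
degree 3. The proof of the next result is in the appendix.

\begin{theorem}
\label{thm:plane}
Let $M=\R^2$, and fix $\alpha \in (0,1)$ with $\alpha \neq 1/2$. For every mass
vector outside a thin subset of $\{m : \sum_i m_i=0\}$, problem \eqref{eq:gilbert}
has a unique solution for all $x$ outside a thin subset of $\R^{2n}$.
\end{theorem}

\section{Discussion}
\label{sec:discussion}

We have shown that a tie between Steiner minimal trees always produces a kink in
the minimal length. This gives generic uniqueness in every dimension and every
complete Riemannian manifold, with an exceptional set of codimension at least one.
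For weighted forests we reached the same generic conclusion when $d \geq 3$, by way
of general position.

Two cases are not settled here. The first is planar branched transport with
arbitrary masses, or with $\alpha=1/2$. At that exponent, two flows that merge or
split do so at a right angle whatever their sizes, so varying the masses need not
destroy a coincidence of angles. The second is the case of networks that are
required to contain cycles, as in problems with connectivity greater than one.
Lemma \ref{lem:invar} has an evident analog there, but both of our deterministic
arguments rely on the absence of cycles.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:invar}}

If $V$ is differentiable at $x$, then the function $U$ in Lemma \ref{lem:basic} has
the same gradient as $V$ at $x$, for every solution. Hence $x \notin \cN$.

For thinness, work in one of countably many charts. At $x \in \cN$, the function
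$V$ is touched from above by two smooth functions with different gradients. Choose
rational vectors $q \neq q'$ that are within $\epsilon=\|q-q'\|/10$ of these
gradients. Then for some integer $j \geq 1$,
$$
V(x+h) \leq V(x) + \min(q^Th,\,q'^Th) + 2\epsilon\|h\|, \quad
\text{for $\|h\|<1/j$}.
$$
Let $E(q,q',j)$ be the set of $x$ with this property. Suppose $x$ and $x+h$ both
lie in it, with $\|h\|<1/j$. Adding the inequalities at the two points gives
$$
|(q-q')^Th| \leq 4\epsilon\|h\| = \tfrac{2}{5}\|q-q'\|\,\|h\|.
$$
Thus $E(q,q',j)$ is locally a Lipschitz graph over a subset of the hyperplane
orthogonal to $q-q'$. Countably many such sets cover $\cN$.
\hfill\qedsymbol

\subsection{Proof of Lemma \ref{lem:manifold}}

The map $(u_e) \mapsto \sum_e w_eu_e$, from a product of unit spheres to $\R^d$, is
a submersion wherever the $u_e$ are not all collinear. Three distinct unit vectors
are never collinear. So the admissible directions at a vertex $v$ form a
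real-analytic manifold $\Sigma_v$. In a local orthonormal frame, the admissible
stars at $v$ form the product of an open subset of $M$ with $\Sigma_v$. Its
dimension is $\deg(v)(d-1)$ for a branch vertex, and $d+\deg(v)(d-1)$ for a
terminal. Stars can be rotated and parallel transported. Hence recording the
position and one of the directions is a submersion from the stars to the unit
tangent bundle, which has dimension $2d-1$.

Now build a network one vertex at a time, starting from one star in each component.
Given the star at one end of an edge, choose the length of the edge. The geodesic
flow then determines the position of the other end, and the direction of the edge
there. Choose the new star in the corresponding fiber of the submersion above. As
$F$ has no cycles, there are no further constraints. So each step yields a manifold
that maps submersively onto the previous one. We may build the chosen subtrees
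first, which proves the last assertion. If $F$ has $E$ edges, then the dimension is
$nd+2E(d-1)+E-E(2d-1)=nd$.
\hfill\qedsymbol

\subsection{Proof of Lemma \ref{lem:generic}}

\paragraph{Condition (i).}
By Lemma \ref{lem:manifold}, it suffices to show that the real-analytic function
$\|\sum_{e \in R} f_{e,v}\|^2$ on $\Sigma_v$ is not constant on any open set. Its
level sets are then thin. At a terminal this is clear, since the directions vary
freely. At a branch vertex of degree 3 there is nothing to prove.

In the remaining case $d \geq 3$, and $R$ and its complement are two groups of at
least two forces, with opposite sums. The sum of a group that is not collinear can
be moved to any nearby value. A collinear group is a pair of opposite forces. If
neither group is collinear, then we can change the norm of both sums directly. If
exactly one is, turn one of its two forces, which increases the norm of its sum,
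and compensate with the other group. If both are, then they lie on different lines,
so both sums vanish. Take a vector $\zeta \neq 0$ orthogonal to both lines. Tilt
the first pair toward $\zeta$ and the second toward $-\zeta$, by angles that
preserve \eqref{eq:balance}. The sums become nonzero.

From now on we consider only networks that satisfy (i), so no two edges at a vertex
are collinear.

\paragraph{Slides and twists.}
Let $e$ be an oriented edge with head $y$, and let $g$ be another edge at $y$. Two
motions of the star at $y$ preserve \eqref{eq:balance} and the geodesic containing
$g$. A {\it slide} moves $y$ along that geodesic, and carries the directions by
parallel transport. A {\it twist} rotates the directions about $g$. Both vary
$\gamma_e$ through geodesics. After a shift of the time parameter, the variation
field is a normal Jacobi field $J$.

Let $\nu$ be a unit vector at $y$ that is orthogonal to $e$ and lies in the plane
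of $e$ and $g$. For a slide, $J(y)$ is a nonzero multiple of $\nu$ and $J'(y)=0$.
For a twist, $J(y)=0$, and $J'(y)$ can be any vector orthogonal to $e$ and $g$.
Combinations of these motions therefore realize the $(d-1)$-dimensional space of
normal Jacobi fields
$$
\Lambda = \{J : J(y) \in \R\nu, \; J'(y) \perp \nu\}.
$$
The Wronskian of two Jacobi fields is constant, so evaluating it at $y$ gives
\begin{equation}
\label{eq:wronskian}
\langle J',K\rangle = \langle J,K'\rangle \quad \text{along $\gamma_e$, for all
$J,K \in \Lambda$}.
\end{equation}
If $d \geq 3$ and $v$ is in reach of $e$, then some $K \in \Lambda$ has
$K(v) \neq 0$. For $v=y$ we take a slide. Otherwise we take a twist: the points $y$
and $v$ are not conjugate, since they bound a proper subsegment of a minimizing
geodesic.

\paragraph{A covering argument.}
Fix the edges and the terminal involved in (ii) or (iii). A violation consists of a
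network together with the times at which the incidence occurs. Near each violation,
we will find a smooth function of the network with two properties. It vanishes at
all violations with nearby network and times, and it has a nonzero derivative of
order at most two at the given network. Its nearby zeros then form a thin set.
Countably many such neighborhoods cover all violations, so this suffices.

\paragraph{Condition (ii).}
Suppose $x_i=\gamma_e(r_0)$ is beyond $e$, with $i \notin S(e)$. Take Fermi
coordinates $(t,\xi) \in \R \times \R^{d-1}$ along $\gamma_e$ near time $r_0$. For
nearby networks, the geodesic is locally a graph $\xi=\phi(t)$, and the terminal is
a point $(t_i,\xi_i)$. The function $H=\phi(t_i)-\xi_i$ vanishes at nearby
violations. If $i$ and $e$ are in different components, then $x_i$ can be moved
freely with $e$ fixed, and $dH \neq 0$.

Otherwise, the path from the head of $e$ to $i$ is nonempty and avoids $e$. Slide
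the head of $e$ along the first edge of this path, with parameter $a$ and Jacobi
field $J \not\equiv 0$. Independently, slide $x_i$ along the last edge, with
parameter $b$ and velocity $(\dot{t}_i,\dot{\xi}_i) \neq 0$. At $a=b=0$,
$$
\partial_a H = J(r_0), \qquad \partial_b H = -\dot{\xi}_i, \qquad
\partial_a\partial_b H = J'(r_0)\,\dot{t}_i.
$$
Since $J(r_0)$ and $J'(r_0)$ are not both zero, one of these three vectors is
nonzero. A coordinate of $H$ is the function we need. This argument is valid for
all $d \geq 2$.

\paragraph{Condition (iii).}
Let $d \geq 3$, write $\gamma_j=\gamma_{e_j}$, and suppose
$v=\gamma_1(r_0)=\gamma_2(s_0)$ is a violation. Use normal coordinates at $v$, and
let $P$ be the plane spanned by the two tangent vectors there. For nearby networks,
the projections of the two arcs onto $P$ cross exactly once, at times $r,s$ that
depend smoothly on the network. The function
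$$
H = \gamma_1(r)-\gamma_2(s) \in P^\perp
$$
vanishes at nearby violations. For a variation with Jacobi fields $J_1,J_2$, the
derivative of $H$ is the projection of $J_1(v)-J_2(v)$ onto $P^\perp$. If $e_1,e_2$
are in different components, then $\gamma_1$ can be varied freely with $\gamma_2$
fixed, and $dH \neq 0$.

Otherwise, the path between the heads of $e_1$ and $e_2$ is nonempty. It contains
neither edge, because $S(e_1),S(e_2)$ are disjoint. Slides and twists at its two
ends, relative to its first and last edges, vary $\gamma_1$ and $\gamma_2$
independently. Let $\Lambda_1,\Lambda_2$ be the resulting spaces of Jacobi fields.
If some field in either space has $J(v) \notin P$, then $dH \neq 0$.

So assume that, for $j=1,2$, all values $J(v)$ with $J \in \Lambda_j$ lie on the
line in $P$ orthogonal to $\gamma_j$. Since $\dim \Lambda_1 \geq 2$, there is a
nonzero $J_1 \in \Lambda_1$ with $J_1(v)=0$. The vector $\zeta=J_1'(v)$ is nonzero
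and orthogonal to $\gamma_1$. By \eqref{eq:wronskian}, it is also orthogonal to
$K(v)$ for all $K \in \Lambda_1$, and some $K(v)$ is nonzero. Hence
$\zeta \in P^\perp$. Choose also $J_2 \in \Lambda_2$ with $J_2(v) \neq 0$.

Vary $\gamma_1$ with parameter $a$ and field $J_1$, and vary $\gamma_2$ with
parameter $b$ and field $J_2$. Put $h=\langle H,\zeta\rangle$. Let $\lambda_{a,b}$
be the linear functional that equals $\langle \cdot,\zeta\rangle$ on $P^\perp$ and
annihilates the two tangent vectors at the crossing times. Since
$\partial_a H \in P^\perp$, we have $\partial_a h=\lambda_{a,b}(\partial_a H)$, and
the terms involving $\partial_a r$ and $\partial_a s$ drop out. This leaves
$$
\partial_a h(0,b) = \lambda_{0,b}\big(J_1(r(0,b))\big).
$$
As $J_1$ vanishes at $v$, differentiating in $b$ gives
$$
\partial_b\partial_a h(0,0) = \|\zeta\|^2 \, \partial_b r(0,0).
$$
Finally, differentiating the equation that defines $r,s$ gives
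$\gamma_1' \, \partial_b r = J_2(v)+\gamma_2' \, \partial_b s$. The vector $J_2(v)$
is nonzero and orthogonal to $\gamma_2'$, so $\partial_b r(0,0) \neq 0$. Thus $h$
has a nonzero derivative of order at most two.
\hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:plane}}

We discard the mass vectors for which a nonempty proper subset of the terminals has
total mass zero. All types are then trees, and we need only consider those whose
branch vertices have degree 3. For these, violations of (i) and (ii) are thin by
Lemma \ref{lem:generic}.

The proof of Lemma \ref{lem:gp} uses (iii) only at a branch vertex of $N$, which
now has exactly two children $c_1,c_2$. Its third edge has weight
$|m(T_{c_1})+m(T_{c_2})|^\alpha$. By \eqref{eq:balance}, we may therefore replace
(iii) by the following condition. For oriented edges $e_1,e_2$ as in (iii), with
forces $f_1,f_2$ at their tails,
\begin{equation}
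\label{eq:angle}
\|f_1+f_2\| \neq \big|m(S(e_1))+m(S(e_2))\big|^\alpha.
\end{equation}
It remains to show that, for masses outside a thin set, \eqref{eq:angle} fails only
on a thin subset of each $\cS_F$.

Let $v_1,\ldots,v_k$ be the path from the head of $e_1$ to the head of $e_2$, where
$k \geq 2$. Let $g_0,\ldots,g_k$ be the edge $e_1$, the edges of this path in
order, and the reversal of $e_2$. Write $\mu_j=m(S(g_j))$, and let $\psi_j$ be the
force of $g_j$ at its tail. Then $\|\psi_j\|=|\mu_j|^\alpha$, and \eqref{eq:angle}
fails exactly when $\|\psi_0-\psi_k\|=|\mu_0-\mu_k|^\alpha$. This confines the
oriented angle from $\psi_0$ to $\psi_k$ to at most two values. If some $v_j$ is a
terminal, rotate about $v_j$ the whole branch that starts with $g_j$. This changes
the angle at unit speed, so the failures form a thin set.

Suppose instead that every $v_j$ is a branch vertex. For distinct nonzero reals
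$\mu,\mu'$, the numbers $|\mu|^\alpha$, $|\mu'|^\alpha$, $|\mu-\mu'|^\alpha$ are
the sides of a nondegenerate triangle. Let $\Theta(\mu,\mu')$ be the angle between
the first two sides, a real-analytic function. By \eqref{eq:balance}, we have
$\|\psi_j-\psi_{j-1}\|=|\mu_j-\mu_{j-1}|^\alpha$. So a failure of \eqref{eq:angle}
requires, for some choice of signs,
\begin{equation}
\label{eq:sum}
\sum_{j=1}^k \pm\,\Theta(\mu_{j-1},\mu_j) \pm \Theta(\mu_0,\mu_k)
\in 2\pi\mathbb{Z}.
\end{equation}
This is a condition on the masses alone. The $\mu_j$ are the masses of a strictly
increasing chain of nonempty proper sets of terminals, so they are linearly
independent functions on $\{m : \sum_i m_i=0\}$. Since $k \geq 2$, the mixed
derivative of the left side of \eqref{eq:sum} in $\mu_0$ and $\mu_1$ is
$\pm\,\partial_1\partial_2\Theta(\mu_0,\mu_1)$.

We check that this derivative does not vanish identically on any open set. With
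$t=\mu'/\mu$,
$$
\cos\Theta = \frac{1+|t|^{2\alpha}-|1-t|^{2\alpha}}{2|t|^\alpha}.
$$
This tends to 0 as $t \to 0$ or $|t| \to \infty$, and tends to 1 as $t \to 1$. At
$t=-1$ it equals $1-2^{2\alpha-1}$, which is nonzero because $\alpha \neq 1/2$. So
on each of the intervals $(-\infty,0)$, $(0,1)$ and $(1,\infty)$, the angle is a
bounded, nonconstant, analytic function $G(\log|t|)$, and $\log|t|$ is unbounded.
Hence $G$ is not affine on any subinterval. As
$\partial_1\partial_2\Theta=-G''/(\mu\mu')$, the claim follows.

Thus \eqref{eq:sum} holds only on a thin set of masses. A union over the finitely
many trees, pairs of edges and choices of signs completes the proof.
\hfill\qedsymbol

\begin{thebibliography}{99}

\bibitem[Alberti et al.(1992)]{alberti1992}
G.~Alberti, L.~Ambrosio, and P.~Cannarsa. On the singularities of convex
functions. {\it Manuscripta Mathematica}, 76, 1992.

\bibitem[Ali and Tibshirani(2019)]{ali2019}
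A.~Ali and R.~J. Tibshirani. The generalized lasso problem and uniqueness.
{\it Electronic Journal of Statistics}, 13, 2019. arXiv:1805.07682.

\bibitem[Basok et al.(2024)]{basok2024}
M.~Basok, D.~Cherkashin, N.~Rastegaev, and Y.~Teplitskaya. On uniqueness in
Steiner problem. {\it International Mathematics Research Notices}, 2024.

\bibitem[Bernot et al.(2009)]{bernot2009}
M.~Bernot, V.~Caselles, and J.-M. Morel. {\it Optimal Transportation Networks:
Models and Theory}. Springer, 2009.

\bibitem[Caldini et al.(2023)]{caldini2023}
G.~Caldini, A.~Marchese, and S.~Steinbr\"uchel. Generic uniqueness of optimal
transportation networks. {\it Calculus of Variations and Partial Differential
Equations}, 62, 2023.

\bibitem[Cherkashin and Petrov(2023)]{cherkashin2023}
D.~Cherkashin and F.~Petrov. Branching points in the planar Gilbert--Steiner
problem have degree 3. arXiv, 2023.

\bibitem[Gilbert(1967)]{gilbert1967}
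E.~N. Gilbert. Minimum cost communication networks. {\it Bell System Technical
Journal}, 46, 1967.

\bibitem[Gilbert and Pollak(1968)]{gilbert1968}
E.~N. Gilbert and H.~O. Pollak. Steiner minimal trees. {\it SIAM Journal on
Applied Mathematics}, 16, 1968.

\bibitem[Greene(1973)]{greene1973}
C.~Greene. A multiple exchange property for bases. {\it Proceedings of the
American Mathematical Society}, 39, 1973.

\bibitem[Ivanov and Tuzhilin(2006)]{ivanov2006}
A.~O. Ivanov and A.~A. Tuzhilin. Uniqueness of Steiner minimal trees on boundaries
in general position. {\it Sbornik: Mathematics}, 197, 2006.

\bibitem[Morgan(1978)]{morgan1978}
F.~Morgan. Almost every curve in $\R^3$ bounds a unique area minimizing surface.
{\it Inventiones Mathematicae}, 45, 1978.

\bibitem[Oblakov(2009)]{oblakov2009}
K.~Oblakov. Non-existence of distinct codirected locally minimal trees on a plane.
{\it Moscow University Mathematics Bulletin}, 64, 2009.

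\bibitem[Paolini and Stepanov(2013)]{paolini2013}
E.~Paolini and E.~Stepanov. Existence and regularity results for the Steiner
problem. {\it Calculus of Variations and Partial Differential Equations}, 46, 2013.

\bibitem[Rota(1964)]{rota1964}
G.-C. Rota. On the foundations of combinatorial theory I. Theory of M\"obius
functions. {\it Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte
Gebiete}, 2, 1964.

\bibitem[Tibshirani(2013)]{tibshirani2013}
R.~J. Tibshirani. The lasso problem and uniqueness. {\it Electronic Journal of
Statistics}, 7, 2013.

\bibitem[Xia(2003)]{xia2003}
Q.~Xia. Optimal paths related to transport problems. {\it Communications in
Contemporary Mathematics}, 5, 2003.

\bibitem[Zaj\'i\v{c}ek(1979)]{zajicek1979}
L.~Zaj\'i\v{c}ek. On the differentiation of convex functions in finite and
infinite dimensional spaces. {\it Czechoslovak Mathematical Journal}, 29, 1979.

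\end{thebibliography}

\end{document}
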